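\documentclass[12pt, leqno]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}[cor]{Theorem}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{rem}[cor]{Remark}
\newtheorem{defi}[cor]{Definition}
\newtheorem{exa}[cor]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent Proof:\ }
\newcommand{\epf}{\hfill $\Box$\par\bigskip}

\begin{document}

\title{Factorizations of M--matrices with Prescribed Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singular M--matrix need not be the product of a lower and an upper
triangular M--matrix. McDonald and Schneider determined the block
triangular shapes that two M--matrix factors $L$ and $U$ can have, with
the aim of controlling the placement and the number of the nonzeros on
the wrong side of the diagonal. We solve the placement problem entry by
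entry. For arbitrary sets of permitted positions above the diagonal of
$L$ and below the diagonal of $U$, we give a necessary and sufficient
graph theoretic condition for a factorization to exist, which can be
tested in $O(n^3)$ steps. It yields a formula for the least number of
extra diagonals. The least number of extra nonzeros also depends only on
the graph and the singular classes, but it is NP--hard to compute.
We also give a criterion for completely arbitrary zero patterns, and show
that in this generality the graph and the singular classes no longer
suffice.
\end{abstract}

\section{Introduction}

Fiedler and Pt\'ak, \cite{FP}, proved that a nonsingular M--matrix $A$ is
a product $LU$ of a lower and an upper triangular M--matrix, and Kuo,
\cite{K}, extended this to singular irreducible M--matrices. For reducible
$A$ the answer depends on the directed graph $\G(A)$. Varga and Cai,
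\cite{VC}, found the exact condition when $L$ is required to be
nonsingular. McDonald and Schneider, \cite{MS}, removed that requirement
and determined the block triangular shapes which $L$ and $U$ can have.
Their stated goal was to minimize the number of nonzeros above the diagonal
of $L$ and below the diagonal of $U$, or to place them optimally. Their
method controls access relationships, and so it decides the sizes of the
blocks but not which entries inside a block are needed. For the number of
nonzeros they obtained a lower and an upper bound,
\cite[Remark 4.4]{MS}. We know of no later improvement of these results.

Without sign conditions on the factors the problem is governed by ranks.
Okunev and Johnson, \cite{OJ}, characterized the matrices which have an LU
factorization, and those which have one when each factor is allowed $m$
extra diagonals. For recent work on the triangular case see Darve,
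\cite{D}. These conditions do not decide whether the factors can be
M--matrices (Example \ref{bandex}).

In this paper we prescribe individual zeros. Let $\alpha$ be any set of
positions above the diagonal at which $L$ must vanish, and $\beta$ any set
of positions below the diagonal at which $U$ must vanish. Two symbolic
eliminations on $\G(A)$, one for $\beta$ and one for $\alpha$, mark certain
singular classes as {\em $U$--obstructed} or {\em $L$--obstructed}. Our main
result, Corollary \ref{main}, is the following.

\begin{quote}
{\em The required factorization into M--matrices exists if and only if no
$U$--obstructed class has access to an $L$--obstructed class.}
\end{quote}

\noindent
Here a class has access to itself. For block patterns the condition
reduces to that of \cite{MS}, in which the singular classes are examined
one at a time. In general, and already for band matrices, different
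singular classes interact.

The paper is arranged as follows. Section 2 fixes the terminology.

In Section 3 no assumption is made on the zero patterns. We replace
Gaussian elimination by a power series which divides each entry between
$L$ and $U$ according to a given rule. The recursion behind the series is a
weighted form of Sch\"utzenberger's bisection of a free monoid,
\cite{S}, \cite[Chapter 5]{Lo}, which is the combinatorial counterpart of
the Wiener--Hopf factorization of a random walk. The difficulty for a
singular matrix is convergence, and Theorem \ref{conv} says exactly when it
holds. This gives a criterion for arbitrary patterns, Corollary
\ref{arb}. In particular, a nonsingular or irreducible M--matrix can be
factored along {\em every} division of the off--diagonal positions between
$L$ and $U$.

In Section 4 we prove the main result, assuming only that $\alpha$ and
$\beta$ are disjoint and acyclic. Theorem \ref{nons} is the version with
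$L$ nonsingular. Example \ref{cycle} shows that a single cycle in $\beta$
can make the answer depend on the values of the entries, so that the main
result has no graph theoretic extension to all patterns.

In Section 5 we determine the possible pairs of bandwidths of $L$ and $U$
(Theorem \ref{band}), and recover the block criterion of \cite{MS}.

In Section 6 we turn to the least number of nonzeros on the wrong side of
the diagonal. The main result expresses it in terms of the graph and the
singular classes. Theorem \ref{hard} shows that it is NP--hard to compute,
or even to approximate closely. Thus, unless P $=$ NP, the gap between the
bounds in \cite{MS} cannot be closed by an efficiently computable formula.

\section{Definitions}

We first recall some standard notions; see \cite{BP} for the basic facts on
nonnegative matrices and M--matrices. Let
$\langle n\rangle=\{1,\ldots,n\}$. Inequalities between matrices are
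entrywise, and $x\gg0$ means that all entries of $x$ are positive. We write
$\rho(X)$ for the spectral radius, $X\circ Y$ for the entrywise product,
$X_{ST}$ for the submatrix with rows in $S$ and columns in $T$, and $J$ for
the matrix of ones.

A {\em Z--matrix} is a real square matrix with nonpositive off--diagonal
entries. An {\em M--matrix} is a matrix $sI-N$ with $N\geq0$ and
$s\geq\rho(N)$. Throughout, $A$ is an $n\times n$ M--matrix. Multiplying $A$
by a positive number changes none of our questions, so in the proofs we
assume that
$$A=I-N,\qquad N\geq0,\qquad\rho(N)\leq1.$$

A {\em pattern} is a set of pairs $(i,j)$ with $i,j\in\langle n\rangle$ and
$i\neq j$. We regard it as a directed graph whose arcs are these pairs. It
is {\em acyclic} if it has no directed cycle. The $0$--$1$ matrix with ones
exactly on the pattern $\beta$ is denoted by $\one_\beta$, and $\G(X)$ is the
pattern of the nonzero off--diagonal entries of $X$. A vertex $i$ has
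{\em access} to $j$ in a pattern if there is a path, possibly empty, from
$i$ to $j$. A set has access to another if one of its vertices has access
to a vertex of the other. When no pattern is named, access refers to
$\G(A)$. The {\em classes} of a pattern are its strongly connected
components. The classes of $A$ are those of $\G(A)$, and such a class $S$ is
{\em singular} if $A_{SS}$ is singular. A set $V$ is {\em convex} if every
path of $\G(A)$ with both ends in $V$ lies in $V$.

\begin{defi}{\em
Let $\alpha$ and $\beta$ be patterns. An
{\em $(\alpha,\beta)$--factorization} of $A$ is a factorization $A=LU$ into
M--matrices such that $L$ vanishes on $\alpha$ and $U$ vanishes on $\beta$.}
\end{defi}

\begin{defi}\label{fill}{\em
A {\em rule} is an $n\times n$ matrix $\theta$ with entries in $[0,1]$. Its
{\em fill} is the smallest pattern $\Phi\supseteq\G(A)$ such that
\begin{equation}\label{closure}
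(i,k),(k,j)\in\Phi,\quad\theta_{ik}>0,\quad\theta_{kj}<1,\quad i\neq j
\quad\Longrightarrow\quad(i,j)\in\Phi .
\end{equation}
We put
$$E=\{(i,j)\in\Phi\mid\theta_{ij}>0\},\qquad
F=\{(i,j)\in\Phi\mid\theta_{ij}<1\}.$$}
\end{defi}

The number $\theta_{ij}$ is the share of position $(i,j)$ which goes to $L$,
and $E$ and $F$ will be the graphs of $L$ and $U$. If $\theta$ is $1$ below
the diagonal and $0$ elsewhere, then $\Phi$ is the filled graph of Gaussian
elimination studied by Rose and Tarjan, \cite{RT}.

If $(i,j)\in\Phi$, then $i$ has access to $j$. Hence a path in $\Phi$ with
both ends in a convex set $V$, for instance in a class, stays in $V$. For
the same reason the arcs of $E$ and $F$ inside $V$ are determined by
$A_{VV}$ and $\theta_{VV}$.

\begin{defi}{\em
Let $\theta$ be a rule and $S$ a class of $A$. A {\em $U$--trap} at $S$
consists of a vertex $i$ and a nonempty set $C\subseteq S$ such that
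$$\{i\}\times C\subseteq E\setminus F,\qquad
\mbox{no arc of $F$ goes from $C$ to $S\setminus C$.}$$
An {\em $L$--trap} at $S$ consists of a nonempty set $C\subseteq S$ and a
vertex $j$ such that
$$C\times\{j\}\subseteq F\setminus E,\qquad
\mbox{no arc of $E$ goes from $S\setminus C$ to $C$.}$$}
\end{defi}

\begin{defi}\label{obs}{\em
Let $\alpha$ and $\beta$ be patterns. A singular class $S$ of $A$ is
{\em $U$--obstructed} if there is a $U$--trap at $S$ for the rule
$\one_\beta$. It is {\em $L$--obstructed} if there is an $L$--trap at $S$ for
the rule $J-\one_\alpha$.}
\end{defi}

The first of these rules gives $U$ every position which $U$ may use, and
the second does the same for $L$.

\begin{rem}\label{dual}{\em
Replacing $(A,\theta,\alpha,\beta)$ by $(A^T,J-\theta^T,\beta^T,\alpha^T)$
interchanges the roles of $L$ and $U$ in all our definitions and
constructions. We refer to this as {\em transposition}.}
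\end{rem}

\begin{exa}\label{small}{\em
Let
$$A=\left[\begin{array}{rrrr}
0&0&-1&0\\ -1&1&0&0\\ 0&0&0&-1\\ 0&0&0&1\end{array}\right].$$
Its singular classes are $\{1\}$ and $\{3\}$. Let $\beta$ consist of all
positions below the diagonal, and $\alpha$ of all positions above it except
$(1,3)$ and $(1,4)$. The rule $\one_\beta$ gives
$$E=\{(2,1)\},\qquad F=\{(1,3),(2,3),(3,4)\},$$
so only $\{1\}$ is $U$--obstructed. The rule $J-\one_\alpha$ gives
$$E=\{(2,1),(1,3),(1,4)\},\qquad F=\{(3,4)\},$$
so only $\{3\}$ is $L$--obstructed. No class is obstructed on both sides.
However, $1$ has access to $3$, and so by Theorem \ref{nec} there is no
$(\alpha,\beta)$--factorization.}
\end{exa}

\section{Factorizations with Arbitrary Zero Patterns}

Given a rule $\theta$, define nonnegative matrices by $W_1=N$ and
\begin{equation}\label{rec}
X_m=\theta\circ W_m,\qquad Y_m=(J-\theta)\circ W_m,\qquad
W_{m+1}=\sum_{k=1}^{m}X_kY_{m+1-k}.
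\end{equation}
Let $W(t)=\sum_{m\geq1}t^mW_m$, define $X(t)$ and $Y(t)$ in the same way,
and put
$$L(t)=I-X(t),\qquad U(t)=I-Y(t).$$
We prove four lemmas and then the main theorem of this section, which
describes the behaviour of these matrices as $t\uparrow1$.

\begin{lem}\label{series}
For $0<t<1$ the series converge, $\rho(X(t))<1$, $\rho(Y(t))<1$, and
$$L(t)U(t)=I-tN,\qquad\G(X(t))=E,\qquad\G(Y(t))=F.$$
If $i$ has access to $j$ in $\G(A)$, then there is a vertex $k$ such that
$i$ has access to $k$ in $F$ and $k$ has access to $j$ in $E$.
\end{lem}

\pf
By (\ref{rec}) we have the identity of formal power series
\begin{equation}\label{quad}
X(t)+Y(t)=W(t)=tN+X(t)Y(t).
\end{equation}
Thus $L(t)U(t)=I-tN$, and on inverting we get
\begin{equation}\label{inv}
\sum_{m\geq0}t^mN^m=\Big(\sum_{m\geq0}Y(t)^m\Big)\Big(\sum_{m\geq0}X(t)^m\Big).
\end{equation}
All coefficients are nonnegative, and each factor on the right has constant
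term $I$. Hence each factor is dominated coefficientwise by the left side,
which converges for $0<t<1$. This proves convergence and the bounds on the
spectral radii.

By (\ref{quad}), $\G(W(t))$ contains $\G(A)$ and satisfies (\ref{closure}),
so it contains $\Phi$. Conversely $\G(W_m)\subseteq\Phi$ by induction on
$m$. Indeed, if $(X_a)_{ik}(Y_b)_{kj}\neq0$ and $i\neq j$, then either
$k\in\{i,j\}$ and $(i,j)$ is already known to be in $\Phi$, or
(\ref{closure}) applies. So $\G(W(t))=\Phi$, which gives the graphs of
$X(t)$ and $Y(t)$. The last assertion follows from (\ref{inv}).
\epf

The entries of $X(t)$ and $Y(t)$ are nondecreasing in $t$. We call $\theta$
{\em convergent} if they remain bounded as $t\uparrow1$. In that case the
limits $L(1)$ and $U(1)$ are M--matrices with graphs $E$ and $F$, and
$A=L(1)U(1)$. The next lemma shows that no other factorizations need be
considered, even if the factors are only assumed to be Z--matrices.

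\begin{lem}\label{dom}
Let $A=LU$, where $L$ and $U$ are Z--matrices. Then there is a convergent
rule with $E\subseteq\G(L)$ and $F\subseteq\G(U)$. If $L$ is a nonsingular
M--matrix, then $L(1)$ is nonsingular for this rule.
\end{lem}

\pf
Since $l_{ik}u_{ki}\geq0$ for $k\neq i$, we have
$l_{ii}u_{ii}\leq a_{ii}\leq1$. Hence there are $d_i>0$ with
$l_{ii}d_i\leq1$ and $u_{ii}/d_i\leq1$. Let $D=\mathrm{diag}(d_i)$. The
matrices $\hat X=I-LD$ and $\hat Y=I-D^{-1}U$ are nonnegative, and
$\hat X+\hat Y=N+\hat X\hat Y$. Choose a rule $\theta$ with
$\hat X=\theta\circ(\hat X+\hat Y)$.

If $\sum_{k\leq m}X_k\leq\hat X$ and $\sum_{k\leq m}Y_k\leq\hat Y$, as is
the case for $m=0$, then by (\ref{rec})
$$\sum_{k\leq m+1}W_k\leq N+\hat X\hat Y=\hat X+\hat Y.$$
Entrywise multiplication by $\theta$ and by $J-\theta$ gives the same two
bounds for $m+1$. Hence $\theta$ is convergent, $X(1)\leq\hat X$ and
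$Y(1)\leq\hat Y$. If $L$ is a nonsingular M--matrix then so is $LD$, and
$\rho(X(1))\leq\rho(\hat X)<1$.
\epf

The following standard fact is used twice.

\begin{lem}\label{pf}
Let $K\geq0$ be square, and let $Kh\leq h$ for some $h\gg0$. Then either
$\rho(K)<1$, or $\G(K)$ has a class $C$ which no arc leaves and for which
$(Kh)_C=h_C$.
\end{lem}

\pf
We have $\rho(K)\leq1$. If equality holds, choose a class $C$ with
$\rho(K_{CC})=1$ and a vector $p\gg0$ with $p^TK_{CC}=p^T$. Multiplying
$K_{CC}h_C\leq(Kh)_C\leq h_C$ by $p^T$ shows that both inequalities are
equalities.
\epf

Next we show that the series always converge inside a class. For a class
$S$ of $A$, let $x^S\gg0$ and $y^S\gg0$ be right and left Perron vectors of
$N_{SS}$ (both equal to $1$ if $|S|=1$). Notice that for every convex set
$V$,
\begin{equation}\label{restr}
L(t)_{VV}U(t)_{VV}=I-tN_{VV}.
\end{equation}

\begin{lem}\label{class}
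Let $S$ be a class of $A$, and write $x=x^S$, $y=y^S$. For every rule and
$0<t<1$,
\begin{equation}\label{pos}
U(t)_{SS}\,x\gg0,\qquad y^TL(t)_{SS}\gg0 .
\end{equation}
As $t\uparrow1$, the matrices $L(t)_{SS}$ and $U(t)_{SS}$ tend to limits
$L_S=I-X_S$ and $U_S=I-Y_S$ with $L_SU_S=A_{SS}$. If $U_S$ is singular then
$U_Sx=0$. If $L_S$ is singular then $y^TL_S=0$.
\end{lem}

\pf
Let $r=\rho(N_{SS})\leq1$. By (\ref{restr}),
$U(t)_{SS}\,x=(1-tr)(L(t)_{SS})^{-1}x\gg0$, and similarly for $y$. Thus
$Y(t)_{SS}\,x\leq x$ and $y^TX(t)_{SS}\leq y^T$, so the limits exist.

Suppose that $U_S$ is singular, and let $u=U_Sx\geq0$. By Lemma \ref{pf}
there is a nonempty $C\subseteq S$ such that $u_C=0$ and no arc of $F$ goes
from $C$ to $S\setminus C$. Since $A_{SS}$ is singular, $L_Su=A_{SS}x=0$,
that is, $u=X_Su$. Assume that $u_j>0$ for some $j\in S$. Then $u_k>0$ for
every $k\in S$ which has access to $j$ in $E$. By the last assertion of
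Lemma \ref{series}, applied with $i\in C$, one such $k$ lies in $C$. This
contradiction shows that $u=0$. The statement about $L_S$ follows by
transposition.
\epf

\begin{defi}{\em
For a given rule, a class $S$ is of {\em type $L$} if $L_S$ is singular, and
of {\em type $U$} if $U_S$ is singular.}
\end{defi}

A nonsingular class has neither type, and a singular class has at least one
(compare \cite[Lemma 3.4]{MS}). The types of $S$ depend only on $A_{SS}$ and
$\theta_{SS}$.

\begin{thm}[Convergence]\label{conv}
A rule is convergent if and only if the following conditions hold:
\begin{description}
\item[(a)] No class of type $L$ has access to a different class of type $U$.
\item[(b)] There is no $U$--trap at a class of type $U$.
\item[(c)] There is no $L$--trap at a class of type $L$.
\end{description}
\end{thm}

\pf
First let the rule be convergent, and write $L=L(1)$, $U=U(1)$.

\medskip
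\noindent{\bf Necessity of (a).}
Suppose that $S$ of type $L$ has access to $T\neq S$ of type $U$. Choose
such a pair for which the set $V$ of vertices on paths from $S$ to $T$ is as
small as possible, and let $R=V\setminus(S\cup T)$. A singular class in $R$
could replace one of $S$ and $T$, so all classes in $R$ are nonsingular. The
sets $V$ and $R$ are convex, and by (\ref{restr}) we may discard all
vertices outside $V$. In the order $S,R,T$, the matrices $A$, $L$ and $U$
are block upper triangular, and $A_{RR}=L_{RR}U_{RR}$ is nonsingular. (If
$R$ is empty, the corresponding blocks are omitted.) Define $z$ by
$$z_S=0,\qquad z_R=-U_{RR}^{-1}U_{RT}z_T,$$
where $z_T$ is the right Perron vector of $N_{TT}$. By Lemma \ref{class},
$Uz$ vanishes on $R\cup T$, and hence so does $Az=LUz$. Therefore
$z_R=A_{RR}^{-1}N_{RT}z_T$, which is positive because every vertex of $R$
has access to $T$. Some arc of $\G(A)$ goes from $S$ to $R\cup T$, so
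$(Az)_S$ is nonpositive and nonzero. But $(Az)_S=L_S(Uz)_S$ is orthogonal to
$y^S\gg0$ by Lemma \ref{class}. This is a contradiction.

\medskip
\noindent{\bf Necessity of (b) and (c).}
Let $(i,C)$ be a $U$--trap at a class $S$ of type $U$. Let $z$ agree with
$x^S$ on $C$ and vanish elsewhere, and put $u(t)=U(t)z$. No arc of $F$ goes
from $C$ to $S\setminus C$, so $u(t)$ agrees with $U(t)_{SS}\,x^S$ on $C$.
By Lemma \ref{class}, for $c\in C$ the number $u_c(t)$ is positive when
$0<t<1$ and tends to $0$ as $t\uparrow1$. For $k\notin C$ we have
$u_k(t)=-(Y(t)z)_k$. In particular $u_i(t)=0$, since no arc of $F$ goes from
$i$ to $C$. Row $i$ of $L(t)u(t)=(I-tN)z$ now reads
$$\sum_{c\in C}X(t)_{ic}\,u_c(t)=t(Nz)_i+\sum_{k\notin C}X(t)_{ik}(Y(t)z)_k .$$
The left side is positive and tends to $0$ as $t\uparrow1$, while the right
side is nondecreasing in $t$. This contradiction proves (b), and (c) follows
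by transposition.

\medskip
\noindent{\bf Sufficiency.}
Assume (a), (b) and (c). We show that $W(t)_{ST}$ is bounded whenever the
class $S$ has access to the class $T$; all other blocks are zero. We use
induction on the number of vertices on paths from $S$ to $T$. The case $S=T$
is Lemma \ref{class}, so let $S\neq T$. We may assume that
$\Omega=\Phi\cap(S\times T)$ is nonempty.

In the $(i,j)$ entry of (\ref{quad}), with $(i,j)\in\Omega$, the terms
$X(t)_{ik}Y(t)_{kj}$ with $k\notin S\cup T$ are bounded by the induction
hypothesis. Hence there are constants $b_{ij}$ with
$$W(t)_{ij}\leq b_{ij}+\sum_{k\in T}W(t)_{ik}\,\theta_{ik}(Y_T)_{kj}
+\sum_{k\in S}W(t)_{kj}(1-\theta_{kj})(X_S)_{ik}.$$
Let $w(t)$ be the row vector of the entries $W(t)_{ij}$, $(i,j)\in\Omega$.
The inequalities say that $w(t)\leq b+w(t)K$, where the nonnegative matrix
$K$, indexed by $\Omega$, is the sum of the following transitions:
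$$\begin{array}{lll}
(i,j)\to(i,j')&\mbox{with weight }\ \theta_{ij}(Y_T)_{jj'},&j'\in T,\\[2pt]
(i,j)\to(i',j)&\mbox{with weight }\ (1-\theta_{ij})(X_S)_{i'i},&i'\in S.
\end{array}$$
By (\ref{closure}), a transition of positive weight which starts in $\Omega$
ends in $\Omega$. If $\rho(K)<1$, then $w(t)\leq b(I-K)^{-1}$ and we are
done.

Suppose that $\rho(K)\geq1$. Let $y$ be the left Perron vector of $N_{SS}$,
let $x$ be the right Perron vector of $N_{TT}$, and put $h_{ij}=y_ix_j$.
By (\ref{pos}),
\begin{equation}\label{Kh}
(Kh)_{ij}=\theta_{ij}\,y_i(Y_Tx)_j+(1-\theta_{ij})(y^TX_S)_i\,x_j\leq h_{ij}.
\end{equation}
By Lemma \ref{pf} there is a class $\Omega_0$ of $\G(K)$ which no transition
leaves and on which equality holds in (\ref{Kh}). Let $C\subseteq T$ be the
set of second coordinates of the elements of $\Omega_0$.

\begin{description}
\item[Claim] If $\theta_{ij}>0$ for some $(i,j)\in\Omega_0$, then no arc of
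$F$ goes from $C$ to $T\setminus C$, and $T$ is of type $U$.

Proof of Claim:
For every $j\in C$ there is an $i$ with $(i,j)\in\Omega_0$ and
$\theta_{ij}>0$. This is clear if $|C|=1$. Otherwise, as $\Omega_0$ is
strongly connected, some transition in $\Omega_0$ changes the second
coordinate from $j$ to another value, and it starts at such a pair. Since no
transition leaves $\Omega_0$, every $j'\in T$ with $(j,j')\in F$ lies in
$C$. Equality in (\ref{Kh}) gives $(Y_Tx)_j=x_j$. So $U_T$ is block
triangular with a diagonal block $(U_T)_{CC}$ which annihilates $x_C$. This
proves the Claim.
\end{description}

By transposition, if $\theta_{ij}<1$ for some $(i,j)\in\Omega_0$, then $S$
is of type $L$. By (a), therefore, $\theta$ is identically $1$ or
identically $0$ on $\Omega_0$. In the first case no transition in $\Omega_0$
changes the first coordinate, so $\Omega_0=\{i\}\times C$ for some $i$. By
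the Claim, $(i,C)$ is a $U$--trap at a class of type $U$, contrary to (b).
The second case contradicts (c) in the same way.
\epf

Lemma \ref{dom} and Theorem \ref{conv} give a criterion with no hypothesis
on the patterns.

\begin{cor}\label{arb}
Let $\alpha$ and $\beta$ be arbitrary patterns. Then $A$ has an
$(\alpha,\beta)$--factorization if and only if some rule with
$E\cap\alpha=F\cap\beta=\emptyset$ satisfies (a), (b) and (c) of Theorem
\ref{conv}.
\end{cor}

In the theorems of \cite{FP} and \cite{K}, the existence of the factors thus
does not depend on triangularity.

\begin{cor}\label{irr}
If $A$ is nonsingular or irreducible, then $A$ has an
$(\alpha,\beta)$--factorization for every pair of disjoint patterns $\alpha$
and $\beta$.
\end{cor}

\pf
Every rule is convergent, by Theorem \ref{conv} in the first case and by
Lemma \ref{class} in the second. Take $\theta=\one_\beta$.
\epf

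\section{Nearly Triangular Factorizations}

Corollary \ref{arb} involves a search over rules, and the types are
numerical data. In this section we remove both features when $\alpha$ and
$\beta$ are disjoint and acyclic. This covers every $\alpha$ above the
diagonal together with every $\beta$ below it.

Two lemmas are needed. The first gives a way of finding traps.

\begin{lem}\label{find}
Fix a rule, a class $S$, and a nonempty $C\subseteq S$ such that no arc of
$F$ goes from $C$ to $S\setminus C$. Suppose that $i\notin C$ has access to
$C$ in $E$, and that no arc of $F$ goes from $i$ to $C$. Then there is a
$U$--trap at $S$.
\end{lem}

\pf
Take a path $i=k_0,\ldots,k_r,c$ in $E$ with $c\in C$ and all
$k_l\notin C$. Let $k=k_l$ be the last of $k_0,\ldots,k_r$ from which no arc
of $F$ goes to $C$, and let $C'=\{c'\in C\mid(k,c')\in\Phi\}$. This set is
nonempty: it contains $c$ if $l=r$, and otherwise we apply (\ref{closure})
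to $(k,k_{l+1})$ and an arc of $F$ from $k_{l+1}$ to $C$. By the choice of
$k$ we have $\{k\}\times C'\subseteq E\setminus F$. An arc of $F$ from $C'$
to $S$ ends in $C$, and hence in $C'$ by (\ref{closure}). So $(k,C')$ is a
$U$--trap.
\epf

The second lemma shows that a trap for the rule $\one_\beta$ cannot be
avoided by choosing another rule which respects $\beta$.

\begin{lem}\label{comp}
Let $\beta$ be a pattern and $\theta$ a rule with $F\cap\beta=\emptyset$. If
$S$ is $U$--obstructed, then there is a $U$--trap at $S$ for $\theta$.
\end{lem}

\pf
Fix $t\in(0,1)$ and drop it from the notation. Primes refer to the rule
$\one_\beta$. Since $LU=L'U'$, we can define $Z$ by
$$I-Z=(L')^{-1}L=U'U^{-1}.$$
Expanding $L=L'(I-Z)$ and $U'=(I-Z)U$ gives
$$Z=X-X'+X'Z,\qquad Z=Y'-Y+ZY.$$
Now $X'$ vanishes outside $\beta$, while $Y$ and $Y'$ vanish on $\beta$.
Hence
\begin{equation}\label{Z}
Z_{ij}\geq(X'Z)_{ij}\ \mbox{ if }(i,j)\notin\beta,\qquad
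Z_{ij}=(ZY)_{ij}\ \mbox{ if }(i,j)\in\beta .
\end{equation}
As $\rho(X')<1$ and $\rho(Y)<1$, there are $u,v\gg0$ with $u-X'u\gg0$ and
$v^T-v^TY\gg0$. Suppose that the least of the numbers $Z_{ij}/(u_iv_j)$ is
$-m<0$. Then $(X'Z)_{ij}$ and $(ZY)_{ij}$ both exceed $-mu_iv_j$ for all
$i,j$, which contradicts (\ref{Z}) at a position where the minimum is
attained. So $Z\geq0$, and
$$(L')^{-1}=(I-Z)L^{-1}\leq L^{-1},\qquad
U^{-1}=(U')^{-1}(I-Z)\leq(U')^{-1}.$$
Thus access in $E'$ implies access in $E$, and access in $F$ implies access
in $F'$.

Let $(i,C)$ be a $U$--trap at $S$ for $\one_\beta$. Then $i$ has access to
$C$ in $E$. An arc of $F$ from $C$ to $S\setminus C$ would give a path in
$F'$, inside $S$, from $C$ to $S\setminus C$, so there is no such arc.
Finally $\{i\}\times C\subseteq E'\subseteq\beta$, so no arc of $F$ goes from
$i$ to $C$. Apply Lemma \ref{find}.
\epf

\begin{thm}[Necessity]\label{nec}
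Let $\alpha$ and $\beta$ be arbitrary patterns. If $A$ has an
$(\alpha,\beta)$--factorization, then no $U$--obstructed class has access to
an $L$--obstructed class.
\end{thm}

\pf
By Lemma \ref{dom} there is a convergent rule with
$E\cap\alpha=F\cap\beta=\emptyset$. Let $S$ be $U$--obstructed. By Lemma
\ref{comp} and Theorem \ref{conv}(b), $S$ is not of type $U$. Being
singular, it is of type $L$. By transposition, an $L$--obstructed class $T$
is of type $U$. So $S\neq T$, and by Theorem \ref{conv}(a), $S$ does not
have access to $T$.
\epf

\begin{thm}[Existence]\label{ex}
Let $\alpha$ and $\beta$ be disjoint acyclic patterns, and suppose that no
$U$--obstructed class has access to an $L$--obstructed class. Let $V_2$ be
the set of vertices accessed from $U$--obstructed classes, let
$V_1=\langle n\rangle\setminus V_2$, and put
$$\theta_{ij}=\left\{\begin{array}{ll}
(\one_\beta)_{ij},&i\in V_1,\\
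1-(\one_\alpha)_{ij},&i\in V_2.\end{array}\right.$$
Then $\theta$ is convergent, and $A=L(1)U(1)$ is an
$(\alpha,\beta)$--factorization.
\end{thm}

\pf
Since the patterns are disjoint, $\theta$ is $0$ on $\alpha$ and $1$ on
$\beta$. So $E\cap\alpha=F\cap\beta=\emptyset$, and it remains to check the
conditions of Theorem \ref{conv}. The set $V_2$ has no access to $V_1$, so
both sets are convex unions of classes.

If $S\subseteq V_1$ is a class, then $X_S$ is supported on the acyclic
pattern $\beta$. It is therefore nilpotent, and $S$ is not of type $L$.
Likewise no class in $V_2$ is of type $U$. This gives (a).

Let $(i,C)$ be a $U$--trap at a class $S$ of type $U$. Then
$S\subseteq V_1$, and $i\in V_1$ because $i$ has access to $S$. Inside $V_1$
the arcs of $E$ and $F$ are those of the rule $\one_\beta$. So $S$ is
$U$--obstructed, and hence lies in $V_2$, a contradiction. This gives (b).

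In the same way, an $L$--trap at a class of type $L$ lies in $V_2$ and shows
that this class is $L$--obstructed. By hypothesis $V_2$ contains no such
class. This gives (c).
\epf

Together the two theorems give our main result.

\begin{cor}\label{main}
Let $A$ be an M--matrix, and let $\alpha$ and $\beta$ be disjoint acyclic
patterns; for instance, let $\alpha$ be any set of positions above the
diagonal and $\beta$ any set of positions below it. The following are
equivalent:
\begin{description}
\item[(i)] $A=LU$ for M--matrices $L$ and $U$ such that $L$ vanishes on
$\alpha$ and $U$ vanishes on $\beta$.
\item[(ii)] There are no singular classes $S$ and $T$, equal or distinct,
such that $S$ is $U$--obstructed, $T$ is $L$--obstructed, and $S$ has access
to $T$.
\end{description}
\end{cor}

\begin{rem}\label{time}{\em
Given $\G(A)$ and the singular classes, (ii) can be tested in $O(n^3)$
steps. To compute a fill, each new arc is compared once with the $O(n)$ arcs
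that can precede or follow it. For a vertex $i$ and a class $S$, let
$D=\{c\in S\mid(i,c)\in E\setminus F\}$. There is a $U$--trap $(i,C)$ at $S$
exactly when some vertex of $D$ has no access to $S\setminus D$ in
$F\cap(S\times S)$. One search of $O(|S|^2)$ steps decides this, and
$L$--traps are found by transposition.}
\end{rem}

Next we require $L$ to be nonsingular. When $\beta$ consists of all
positions below the diagonal, the equivalence of (ii) and (iii) in the
following theorem is the result of \cite{VC}; see Remark \ref{blocks}.

\begin{thm}\label{nons}
Let $\beta$ be an acyclic pattern. The following are equivalent:
\begin{description}
\item[(i)] $A=LU$ for M--matrices $L$ and $U$ such that $L$ is nonsingular
and $U$ vanishes on $\beta$.
\item[(ii)] There is such a factorization in which $L$ has unit diagonal and
$\G(L)\subseteq\beta$.
\item[(iii)] No singular class is $U$--obstructed.
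\end{description}
In this case the rule $\one_\beta$ is convergent and gives a factorization
as in (ii).
\end{thm}

\pf
Assume (i). Lemma \ref{dom} gives a convergent rule with
$F\cap\beta=\emptyset$ and $L(1)$ nonsingular. Every singular class is then
of type $U$, and (iii) follows from Lemma \ref{comp} and Theorem
\ref{conv}(b). Assume (iii). For the rule $\one_\beta$ every $X_S$ is
nilpotent, so no class is of type $L$. Hence the rule is convergent by
Theorem \ref{conv}, and it gives (ii). Clearly (ii) implies (i).
\epf

One might hope that for all patterns the answer is determined by $\G(A)$ and
the singular classes. We close the section by showing that this is false,
even when $\alpha$ and $\beta$ are disjoint, $\alpha$ is acyclic, and
$\beta$ is a single cycle.

\begin{exa}\label{cycle}{\em
For $a,b>0$ let
$$A=\left[\begin{array}{cccc}
a+b&-a&-b&-1\\ -b&a+b&-a&0\\ -a&-b&a+b&0\\ 0&0&0&1\end{array}\right],$$
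$$\alpha=\{(1,4),(2,4),(3,4)\},\qquad\beta=\{(1,2),(2,3),(3,1)\}.$$
The graph of $A$ and its only singular class $S=\{1,2,3\}$ do not depend on
$a$ and $b$. We claim that an $(\alpha,\beta)$--factorization exists if and
only if $a<b$.

Let $P$ be the $3\times3$ permutation matrix with graph $\beta$, and let
$e=(1,1,1)^T$ and $f=(1,0,0)^T$. Then $A_{SS}=(bI-aP)(I-P^T)$. If $a<b$ we
can take
$$L=\left[\begin{array}{cc}bI-aP&0\\0&1\end{array}\right],\qquad
U=\left[\begin{array}{cc}I-P^T&-(bI-aP)^{-1}f\\0&1\end{array}\right].$$

Conversely, in any $(\alpha,\beta)$--factorization we have
$A_{SS}=L_{SS}U_{SS}$, and $f$ is in the range of $L_{SS}$. A left null
vector of $L_{SS}$ is thus a multiple of $e$ and orthogonal to $f$, so
$L_{SS}$ is a nonsingular M--matrix. Hence $U_{SS}e=0$. As $U$ vanishes on
$\beta$, it follows that $U_{SS}=D(I-P^T)$ for a diagonal matrix $D\geq0$.
Comparing the two factorizations of $A_{SS}$ gives
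$$L_{SS}D=bI-aP+ve^T$$
for some vector $v$. The entries in positions $(2,1)$, $(3,2)$ and $(1,3)$
show that $v\leq0$. If $a\geq b$, then $L_{SS}De=(b-a)e+3v\leq0$. Since
$L_{SS}^{-1}\geq0$ this forces $D=0$, and so $A_{SS}=0$, which is false.}
\end{exa}

\section{Band and Block Factorizations}

For band and block shapes the obstructions can be read directly from the
paths of $\G(A)$. Call a pattern $\beta$ {\em transitive} if
$(i,k),(k,j)\in\beta$ implies $(i,j)\in\beta$. Such a pattern is acyclic.
Write $\beta(i)=\{j\mid(i,j)\in\beta\}$.

\begin{lem}\label{trans}
Let $\beta$ be transitive. A singular class $S$ is $U$--obstructed if and
only if there is a path $i,j_1,\ldots,j_r$ in $\G(A)$, with $r\geq1$ and
$j_r\in S$, such that
$$S\cup\{j_1,\ldots,j_r\}\subseteq\beta(i).$$
\end{lem}

\pf
Use the rule $\one_\beta$, and fix $t\in(0,1)$ and a vertex $i$. Let
$B=\beta(i)$. By transitivity, $L(t)^{-1}$ has unit diagonal and its graph
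is contained in $\beta$. Row $i$ of $L(t)^{-1}(I-tN)=U(t)$ vanishes on $B$,
and so
$$(L(t)^{-1})_{iB}=tN_{iB}(I-tN_{BB})^{-1}.$$
Therefore $i$ has access to $j\neq i$ in $E$ if and only if some path of
$\G(A)$ from $i$ to $j$ has all its vertices after the first in $\beta(i)$.

If a path as in the statement exists, then $i\notin S$ has access to $S$ in
$E$, and no arc of $F$ goes from $i$ to $S$. Lemma \ref{find} with $C=S$
gives a $U$--trap.

Conversely, let $(i,C)$ be a $U$--trap at $S$, and let $j\in S$. The last
assertion of Lemma \ref{series}, applied to a vertex of $C$ and to $j$,
gives a vertex $k\in C$ with access to $j$ in $E$. Since $(i,k)\in E$, there
is a nonempty path in $E\subseteq\beta$ from $i$ to $j$. So
$S\subseteq\beta(i)$, and the first paragraph supplies the required path.
\epf

\begin{defi}{\em
Let $S$ be a singular class and $\mu(S)=\max S$. Let $q(S)$ be the largest
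of $0$ and the numbers
$$i-\max\{\mu(S),j_1,\ldots,j_r\},$$
where $i,j_1,\ldots,j_r$ runs over the paths of $\G(A)$ with $r\geq1$ which
end in $S$. Let $p(S)$ be defined by the same expression, where now
$j_1,\ldots,j_r,i$ runs over the paths with $r\geq1$ which start in $S$.}
\end{defi}

\begin{thm}\label{band}
Let $p,q\geq0$ be integers. The following are equivalent:
\begin{description}
\item[(i)] $A=LU$ for M--matrices with $l_{ij}=0$ when $j>i+p$, and
$u_{ij}=0$ when $i>j+q$.
\item[(ii)] Whenever a singular class $S$ has access to a singular class
$T$, possibly $T=S$, we have $q(S)\leq q$ or $p(T)\leq p$.
\end{description}
In particular, if $A$ is singular, the least $m$ for which (i) holds with
$p=q=m$ is
$$\max_{S,T}\ \min\{q(S),p(T)\},$$
the maximum being over the pairs in (ii).
\end{thm}

\pf
The patterns $\alpha=\{(i,j)\mid j>i+p\}$ and $\beta=\{(i,j)\mid i>j+q\}$
are disjoint and transitive. By Lemma \ref{trans}, $S$ is $U$--obstructed
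exactly when $q(S)>q$. By transposition, $T$ is $L$--obstructed exactly when
$p(T)>p$. Apply Corollary \ref{main}.
\epf

\begin{exa}\label{bandex}{\em
Let $A$ be the $8\times8$ matrix with diagonal $(0,0,1,\ldots,1)$, with
entries $-1$ on the arcs of the path
$$7\to1\to3\to5\to6\to4\to2\to8,$$
and with zeros elsewhere. The singular class $S=\{1\}$ has access to the
singular class $T=\{2\}$, and
$$p(S)=2,\quad q(S)=6,\qquad p(T)=6,\quad q(T)=2.$$
Each class taken by itself is compatible with $p=q=2$. Also, every leading
principal submatrix has nullity at most $2$, so by the rank condition of
\cite{OJ} two extra diagonals suffice for factors of unrestricted sign.
Nevertheless, by Theorem \ref{band}, M--matrix factors exist if and only if
$p\geq6$ or $q\geq6$.}
\end{exa}

\begin{rem}\label{blocks}{\em
Let $L$ be required to be block lower triangular for one partition of
$\langle n\rangle$ into intervals, and $U$ to be block upper triangular for
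another. The corresponding patterns are transitive. By Lemma \ref{trans},
$S$ is $U$--obstructed exactly when some vertex with access to $S$ lies in a
later block of $U$ than $\mu(S)$. (Given such a vertex, follow a path from
it to $\mu(S)$, and take for $i$ the last vertex of the path in the latest
block that the path meets.) The transposed statement holds for $L$.

Suppose that a $U$--obstructed class $S$ has access to an $L$--obstructed
class $T$. If $\mu(T)\leq\mu(S)$, then $T$ is also $U$--obstructed.
Otherwise $S$ is also $L$--obstructed. So for block patterns Corollary
\ref{main} only requires that no single class be obstructed on both sides.
This is the criterion given by \cite[Theorems 3.5 and 3.7]{MS}. With blocks
of size one it is \cite[Corollary 3.9]{MS}, and Theorem \ref{nons} then
gives the condition of \cite{VC}.}
\end{rem}

\section{Factorizations with Fewest Extra Nonzeros}

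Let $\nu(A)$ be the least total number of nonzeros above the diagonal of $L$
and below the diagonal of $U$, over all factorizations $A=LU$ into
M--matrices. Let $\nu_0(A)$ be the least number of nonzeros below the
diagonal of $U$, over those in which $L$ is nonsingular. The bounds of
\cite[Remark 4.4]{MS} apply to $\nu_0(A)$.

In this section $\alpha$ always lies above the diagonal and $\beta$ below
it. We call an arc $(i,j)$ {\em descending} if $i>j$. Corollary \ref{main}
and Theorem \ref{nons} identify both numbers.

\begin{cor}\label{count}
The number $\nu(A)$ is the minimum of $n(n-1)-|\alpha|-|\beta|$ over the
pairs which satisfy Corollary \ref{main}(ii). The number $\nu_0(A)$ is the
least number of descending arcs in the pattern $F$ of a rule $\one_\beta$
for which no class is $U$--obstructed, and it is attained with $L$ unit
lower triangular. In particular $\nu(A)\leq\nu_0(A)$, and both depend only
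on $\G(A)$ and the singular classes.
\end{cor}

Our last theorem shows that these minimizations are intrinsically hard. Let
$\tau(\Gamma)$ be the least size of a vertex cover of a graph $\Gamma$. We
use two known facts. Deciding whether $\tau(\Gamma)\leq m$ is NP--complete,
\cite{Ka}. For some $\varepsilon>0$ it is NP--hard to approximate
$\tau(\Gamma)$ within the factor $1+\varepsilon$ on graphs of maximum degree
$3$, \cite{CC}.

\begin{thm}\label{hard}
Given a rational M--matrix $A$ and an integer $m$, it is NP--complete to
decide whether $\nu(A)\leq m$. For some $\delta>0$ it is NP--hard to
approximate $\nu(A)$ within the factor $1+\delta$. The same holds for
$\nu_0(A)$. These statements remain true if $\G(A)$ is acyclic and the
entries of $A$ lie in $\{0,1,-1\}$.
\end{thm}

\pf
The singular classes of a rational matrix can be found in polynomial time,
so both decision problems are in NP by Corollary \ref{count} and Remark
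\ref{time}.

Let $\Gamma$ be a graph on $\langle h\rangle$. Let $D(a)$ be the set of
neighbours of $a$ which are larger than $a$, and put
$$d_a=|D(a)|,\qquad\gamma=\sum_ad_a(d_a+2),\qquad M=\gamma+h.$$
The vertices of $\G(A)$ are, in this order,
$$v_1,\ldots,v_h;\quad k_1,\ldots,k_h;\quad s_1,s_1',\ldots,s_h,s_h';\quad
e_{ab}\ (b\in D(a));\quad z_1,\ldots,z_M.$$
The arcs are
$$\begin{array}{rcl}
v_a&\to&s_a,\ s_a',\ \mbox{and }k_c\mbox{ for }c\in D(a),\\
k_a&\to&v_a,\\
s_a,\ s_a'&\to&z_1,\ldots,z_M,\\
e_{ab}&\to&\mbox{every vertex of }
I_{ab}=\{k_a,v_a,v_b,s_a'\}\cup\{k_c\mid c\in D(a),\ c\neq b\}.
\end{array}$$
Let $A$ have the entry $-1$ on each arc and $0$ in the other off--diagonal
positions. Let its diagonal entries be $0$ at the vertices $s_a,s_a'$ and
$1$ elsewhere. The graph is acyclic, so $A$ is an M--matrix whose singular
classes are the $\{s_a\}$ and $\{s_a'\}$. We show that
\begin{equation}\label{red}
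\nu(A)=\nu_0(A)=\gamma+\tau(\Gamma).
\end{equation}

Consider a rule $\one_\beta$. A singular class is $U$--obstructed exactly
when some arc of $E$ enters it. Row $i$ of the fill is determined by row $i$
of $\G(A)$, row $i$ of $\beta$, and the earlier rows of $F$. We count the
descending arcs of $F$ row by row.

The vertices $v_a$, $s_a$, $s_a'$ and $z_l$ have no descending arcs in
$\G(A)$. Their rows of $E$ are empty, and their rows of $F$ are those of
$\G(A)$.

Let $O=\{a\mid(k_a,v_a)\notin\beta\}$. If $a\in O$, then the only arc of the
fill from $k_a$ is the descending arc $(k_a,v_a)\in F$. If $a\notin O$, then
$(k_a,v_a)$ is the only arc of $E$ from $k_a$. In that case the arcs of $F$
from $k_a$ go to $s_a$, $s_a'$ and the $k_c$ with $c\in D(a)$, and none of
them is descending. So these rows contribute $|O|$ and create no
obstruction.

No arc enters a vertex $e_{ab}$, so once $O$ is fixed the remaining rows can
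be treated independently. Call a set of vertices of the kinds $v,k,s,s'$ a
{\em separator} for $e_{ab}$ if it meets every path in $F$ from $I_{ab}$ to
a singular vertex.

\begin{description}
\item[Claim 1] Among the choices of row $e=e_{ab}$ of $\beta$ which create
no obstruction, the least number of descending arcs of $F$ from $e$ is the
least size of a separator.

Proof of Claim 1:
Let $\Sigma$ be the set of ends of the descending arcs of $F$ from $e$. If a
path in $F$ from $I_{ab}$ to a singular vertex avoids $\Sigma$, then by
(\ref{closure}) and induction along the path, $(e,j)\in E$ for all its
vertices $j$. This creates an obstruction. Conversely, given a separator
$\Sigma$, let $(e,j)\in\beta$ for exactly those $j<e$ which are not in
$\Sigma$. Each $j$ with $(e,j)\in E$ is then the end of a path in $F$ from
$I_{ab}$ which avoids $\Sigma$, so $j$ is not singular. All descending arcs
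of $F$ from $e$ end in $\Sigma$. This proves Claim 1.

\item[Claim 2] The least size of a separator for $e_{ab}$ is $d_a+2$ if $a$
or $b$ is in $O$, and $d_a+3$ otherwise.

Proof of Claim 2:
The paths $(v_a,s_a)$, $(v_b,s_b)$ and $(s_a')$, together with one of
$(k_c,v_c,s_c)$ and $(k_c,s_c)$ for each $c\in D(a)\setminus\{b\}$, are
$d_a+2$ disjoint paths in $F$ which a separator must meet. If $a\in O$, then
$I_{ab}\setminus\{k_a\}$ is a separator of this size. If $b\in O$, then so
is $(I_{ab}\setminus\{k_a,v_a\})\cup\{s_a\}$, because a path from $k_a$ or
$v_a$ which avoids this set can reach only $v_a$ and $k_b$, and the only arc
from $k_b$ goes to $v_b$. If $a,b\notin O$, then $(k_a,k_b,s_b')$ is one
more disjoint path, and $I_{ab}$ is a separator of size $d_a+3$. This proves
Claim 2.
\end{description}

Let $u(O)$ be the number of edges of $\Gamma$ with no end in $O$. By
Corollary \ref{count} and the two claims,
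$$\nu_0(A)=\gamma+\min_O\big(|O|+u(O)\big)=\gamma+\tau(\Gamma),$$
since adding to $O$ one end of each uncovered edge produces a vertex cover.

Now take any factorization of $A$ into M--matrices. Let $\alpha$ be the set
of zeros of $L$ above the diagonal and $\beta$ the set of zeros of $U$ below
it. If no class is $U$--obstructed, then $U$ has at least $\nu_0(A)$
nonzeros below the diagonal, by Theorem \ref{nons}. If some class $\{s\}$ is
$U$--obstructed, then by Theorem \ref{nec} it is not $L$--obstructed. So
none of the arcs $(s,z_l)$ is in $\alpha$, and $L$ has at least
$M\geq\nu_0(A)$ nonzeros above the diagonal. Hence $\nu(A)\geq\nu_0(A)$,
which completes the proof of (\ref{red}).

The matrix $A$ is constructed in polynomial time, so (\ref{red}) proves
NP--hardness. If $\Gamma$ has maximum degree $3$, then
$\gamma\leq5\sum_ad_a\leq15\,\tau(\Gamma)$. An approximation of
$\gamma+\tau(\Gamma)$ within the factor $1+\delta$ then gives one of
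$\tau(\Gamma)$ within $1+16\delta$. Take $\delta=\varepsilon/16$.
\epf

\begin{thebibliography}{99}

\bibitem{BP} A. Berman and R. J. Plemmons,
{\em Nonnegative Matrices in the Mathematical Sciences},
SIAM, Philadelphia, 1994.

\bibitem{CC} M. Chleb\'{\i}k and J. Chleb\'{\i}kov\'a,
Complexity of approximating bounded variants of optimization problems,
{\em Theoret. Comput. Sci.} 354 (2006), 320--338.

\bibitem{D} E. Darve,
Necessary and sufficient conditions for the existence of an LU
factorization for general rank deficient matrices,
arXiv:2601.07791, 2026.

\bibitem{FP} M. Fiedler and V. Pt\'ak,
On matrices with non-positive off-diagonal elements and positive principal
minors, {\em Czechoslovak Math. J.} 12 (1962), 382--400.

\bibitem{Ka} R. M. Karp,
Reducibility among combinatorial problems, in
{\em Complexity of Computer Computations}, Plenum, New York, 1972, 85--103.

\bibitem{K} I. Kuo,
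A note on factorizations of singular M--matrices,
{\em Linear Algebra Appl.} 16 (1977), 217--220.

\bibitem{Lo} M. Lothaire,
{\em Combinatorics on Words}, Addison--Wesley, Reading, 1983.

\bibitem{MS} J. J. McDonald and H. Schneider,
Block LU factorizations of M--matrices,
{\em Numer. Math.} 80 (1998), 109--130.
Statement numbers refer to arXiv:math/9803098.

\bibitem{OJ} P. Okunev and C. R. Johnson,
Necessary and sufficient conditions for existence of the LU factorization
of an arbitrary matrix, 1997, arXiv:math/0506382.

\bibitem{RT} D. J. Rose and R. E. Tarjan,
Algorithmic aspects of vertex elimination on directed graphs,
{\em SIAM J. Appl. Math.} 34 (1978), 176--197.

\bibitem{S} M. P. Sch\"utzenberger,
On a factorisation of free monoids,
{\em Proc. Amer. Math. Soc.} 16 (1965), 21--24.

\bibitem{VC} R. S. Varga and D.-Y. Cai,
On the LU factorization of M--matrices,
{\em Numer. Math.} 38 (1981), 179--192.

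\end{thebibliography}

\end{document}
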